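\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\def\R{\mathbb R}
\newcommand{\V}{\mathrm{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[Cone-volume measure, hardness and universality]{Cone-volume measure, hardness and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithmic Minkowski problem without symmetry has no answer of the kind known for even measures. In every fixed dimension $n\geq 3$, it is NP-hard to decide whether a finitely supported measure is a cone-volume measure, and affine sections of the set of cone-volume measures approximate arbitrary compact sets. In no dimension $n\geq 2$ are cone-volume measures characterized by a first-order condition on integrals of piecewise rational functions. For $n\geq4$, the hardness persists if the origin may lie on the boundary of the body.
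\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body, i.e., a compact convex set with interior points, and suppose that $K$ contains the origin $o$. We write $\V(K)$, $h_K$ and $S_K$ for its volume, support function and surface area measure. The {\em cone-volume measure} of $K$ is the measure
$$
d\V_K=\frac1n\,h_K\,dS_K
$$
on the unit sphere $S^{n-1}$. Its total mass is $\V(K)$. For a polytope, it assigns to the outer normal of a facet $F$ the volume of $[o,F]$, where brackets denote the convex hull.

We call a measure $\mu$ {\em realizable} if $\mu=\V_K$ for some $K$ with $o$ in its interior, and {\em weakly realizable} if $\mu=\V_K$ for some $K$ with $o\in K$. The {\em logarithmic Minkowski problem} is the question:

\smallskip\noindent
{\em Which finite Borel measures on $S^{n-1}$ are realizable?}
\smallskip

For even measures the answer is the {\em subspace concentration condition}. It requires that
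$$
\mu(L\cap S^{n-1})\leq\frac{\dim L}n\,\mu(S^{n-1})
$$
for all linear subspaces $L$, with equality only if $\mu$ is concentrated on the union of $L$ and a complementary subspace.

\begin{theo}[K.J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang \cite{BLYZ}]
\label{even}
The cone-volume measures of origin-symmetric convex bodies are exactly the non-zero finite even measures satisfying the subspace concentration condition.
\end{theo}

Much work has gone into finding a counterpart of Theorem~\ref{even} without symmetry. The condition remains necessary for bodies with centroid at the origin, by M. Henk and E. Linke \cite{HeL} for polytopes and by K.J. B\"or\"oczky and M. Henk \cite{BoH} in general. The latter paper singles out the characterization for arbitrary polytopes and bodies as an important open problem. Further inequalities for centered bodies are due to A. Freyer, M. Henk and C. Kipp \cite{FHK}, K. Eller and A. Freyer \cite{ElF}, and M. Lai and Z. Wang \cite{LaW}. For an arbitrary position of the origin, K.J. B\"or\"oczky and P. Heged\H{u}s \cite{BHe} found the sharp restriction on the masses of two antipodal points.

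As for sufficiency, S. Chen, Q.-R. Li and G. Zhu \cite{CLZ} proved that the subspace concentration condition implies weak realizability. Sufficient conditions for finitely supported measures were given by A. Stancu \cite{Sta}, G. Zhu \cite{Zhu}, and K.J. B\"or\"oczky, P. Heged\H{u}s and G. Zhu \cite{BHZ}. Quadrilaterals were settled by Y. Liu, X. Lu, Q. Sun and G. Xiong \cite{LLSX}. T. Baumbach and M. Henk \cite{BaH} showed that the cone-volume vectors belonging to fixed normals form a semialgebraic set; see also \cite{Bau,BCH}. Recently, uniqueness for centered bodies was settled by Y. Liu, Q. Sun and G. Xiong \cite{LSX}, building on \cite{OAI}. The general existence problem, however, has remained open in every dimension $n\geq2$.

We prove that the expected counterpart of Theorem~\ref{even} does not exist. In our first result, a measure is given by a list of non-zero rational vectors, which are the directions of its atoms, and of positive rational masses, all written in binary.

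\begin{theo}
\label{hard}
For every fixed $n\geq3$, it is NP-hard to decide whether a finitely supported measure on $S^{n-1}$ is realizable.
\end{theo}

By contrast, the conditions in Theorem~\ref{even} and in the classical Minkowski problem can be tested in polynomial time (for the algorithmic side of the latter see P. Gritzmann and A. Hufnagel \cite{GrH}). Unless $\mathrm{NP}=\mathrm{coNP}$, Theorem~\ref{hard} also excludes every criterion whose failure has a short certificate, such as a list of efficiently checkable inequalities, one for each subset of the support.

The remaining obstructions need no hypothesis from complexity theory. The first shows that, up to an arbitrarily small error, every shape occurs as a section of the set of realizable measures.

\begin{theo}
\label{universal}
Let $n\geq3$ and $m\geq1$, and let $\emptyset\neq Z\subset\Omega\subset[0,1]^m$, where $Z$ is compact and $\Omega$ is relatively open. Then there exist distinct $u_1,\ldots,u_N\in S^{n-1}$ and an injective affine map $\gamma:[0,1]^m\to(0,\infty)^N$ such that
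$$
Z\subset\Big\{\tau\in[0,1]^m:\ \sum_{i=1}^N\gamma_i(\tau)\,\delta_{u_i}\text{ is realizable}\Big\}\subset\Omega .
$$
\end{theo}

Observe that $m$ is arbitrary while $n=3$ suffices. The statement is in the spirit of the universality theorems of N.E. Mn\"ev and J. Richter-Gebert (see \cite{RG}), although theirs are exact and ours is an approximation theorem.

To state the next result, call a function {\em piecewise rational} if its domain splits into finitely many semialgebraic sets, on each of which it is a quotient of polynomials with non-vanishing denominator. An {\em elementary condition} on $\mu$ is a finite sentence built from real variables and constants, $+$, $\cdot$, $=$, $<$, logical connectives, quantifiers over $\R$, and terms
$$
\int\!\cdots\!\int\psi(x,u_1,\ldots,u_r)\,d\mu(u_1)\cdots d\mu(u_r),
$$
where $x$ is a tuple of variables and $\psi$ is piecewise rational. Thus one may quantify, in any order, over points, subspaces, flags, hemispheres and linear maps, and compare masses and moments by algebraic inequalities. Minkowski's conditions, the linear and affine subspace concentration conditions, the existence of an isotropic linear image, and the conditions of \cite{BHe,BHZ,LaW,Zhu} are all elementary.

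\begin{theo}
\label{elementary}
Let $n\geq2$. No elementary condition on finitely supported measures on $S^{n-1}$ is both necessary for realizability and sufficient for weak realizability. In particular, neither property has an elementary characterization.
\end{theo}

Finally, the hardness is not caused by keeping the origin in the interior.

\begin{theo}
\label{weakhard}
For every fixed $n\geq4$, it is NP-hard to decide whether a finitely supported measure on $S^{n-1}$ is weakly realizable.
\end{theo}

We do not know whether Theorem~\ref{hard} holds for $n=2$, or Theorem~\ref{weakhard} for $n\leq3$. Our results do not concern the variant of the problem in which the centroid must be the origin.

The idea behind Theorems~\ref{hard} and \ref{universal} is as follows. If almost all the mass sits at one point, then every solution is close to a pyramid with apex $o$. A very light atom can then be realized in two ways: by a large facet passing close to $o$, or by a small facet far from $o$. These binary choices change the area of the base by prescribed amounts. Two further light atoms can be realized only if the height of the pyramid is, respectively, at least and at most a given number. Since the volume is known, the choices have to solve a subset sum problem.

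Section~\ref{pre} contains two lemmas on cone volumes. The main construction is described in Section~\ref{constr} and analysed in Section~\ref{analysis}, and Theorems~\ref{hard} and \ref{universal} are deduced in Section~\ref{deduce}. Theorems~\ref{elementary} and \ref{weakhard} rest on separate constructions, given in Sections~\ref{secel} and \ref{secweak}.

\section{Preliminaries}\label{pre}

We refer to R. Schneider \cite{Sch} for convex bodies and the Brunn-Minkowski inequality. The area of a planar set $X$ is denoted by $|X|$. We identify linear forms with vectors, and for $u\neq o$ we write $\delta_u$ for the unit mass at $u/\|u\|$. Both kinds of realizability are invariant under multiplication of the measure by a positive number. If $o$ is interior to $K$ and $\V_K$ has finite support, then $K$ is a polytope whose facet normals form that support.

We use the Poincar\'e-Miranda theorem (see \cite{Kul}): a continuous map $\Phi:\prod_{i=1}^N[\alpha_i,\beta_i]\to\R^N$ has a zero if, for every $i$, we have $\Phi_i\leq0$ on $\{x_i=\alpha_i\}$ and $\Phi_i\geq0$ on $\{x_i=\beta_i\}$. We also use the NP-hardness of {\sc Subset Sum} (see \cite{GaJ}): given positive integers $a_1,\ldots,a_k$, $k\geq2$, and an integer $t$ with $0\leq t\leq\sum_j a_j$, decide whether $t=\sum_{j\in J}a_j$ for some $J\subset\{1,\ldots,k\}$.

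Let $e$ be the last unit vector of $\R^{d+1}=\R^d\times\R$. For a convex body $Q\subset\R^d$ with $o\in Q$, consider the truncated cone or cylinder
\begin{equation}
\label{frustum}
K=\{((1+\kappa y)x+yv,\,y):\ x\in Q,\ -q\leq y\leq p\},
\end{equation}
where $v\in\R^d$, $p,q>0$ and $1+\kappa y>0$ on $[-q,p]$. By Fubini's theorem, the restriction of $\V_K$ to $S^d\setminus\{\pm e\}$ is $\frac d{d+1}\int_{-q}^p(1+\kappa y)^{d-1}dy$ times the image of $\V_Q$ under the injective map
\begin{equation}
\label{normalmap}
u\mapsto\text{direction of }(u,\,-\kappa h_Q(u)-\langle u,v\rangle).
\end{equation}
The following comparison underlies the inequality of \cite{BHe}.

\begin{lemma}
\label{rigid}
Let $K\subset\R^{d+1}$ be a convex body with $o\in K$, $\V_K(\{e\})=a>0$ and $\V_K(\{-e\})=b>0$. Let $\rho_0$ be the unique minimizer of
$$
\Psi(\rho)=a\sum_{i=0}^d\rho^{-i}+b\sum_{i=0}^d\rho^i,\qquad\rho>0 .
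$$
If $\V(K)=\Psi(\rho_0)$, then $K$ has the form \eqref{frustum} with $(1+\kappa p)/(1-\kappa q)=\rho_0$.
\end{lemma}

\begin{proof}
Let $\rho^d$ be the ratio of the $d$-volumes of the top and bottom faces of $K$. Integrating the Brunn-Minkowski inequality for the horizontal sections gives $\V(K)\geq\Psi(\rho)$. Equality holds if and only if the two faces are homothetic and $K$ is their convex hull.
\end{proof}

\begin{coro}
\label{lift}
A non-zero finite measure $\mu$ on $S^{d-1}$ is (weakly) realizable if and only if the measure $\mu+\frac{\mu(S^{d-1})}{2d}(\delta_e+\delta_{-e})$ on $S^d$ is.
\end{coro}

\begin{proof}
If $\mu=\V_Q$, take a dilate of $Q\times[-1,1]$. Conversely, Lemma~\ref{rigid} applies with $\rho_0=1$, and \eqref{normalmap} shows that $\V_Q$ is a multiple of $\mu$. If $o$ is interior to $K$, then it is interior to $Q$.
\end{proof}

The second lemma bounds the cone volume obtained by cutting off a vertex.

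\begin{lemma}
\label{cut}
Let $\ell_1,\ell_2,\ell_3$ be linear forms on $\R^3$ with $D=|\det(\ell_1,\ell_2,\ell_3)|>0$. Let $\ell=\sum\beta_i\ell_i$ with $\beta_i>0$, and let $H=\sum\beta_ih_i>0$. For $0\leq h\leq H$, the triangle $\Delta=\{\ell=h,\ \ell_i\leq h_i\text{ for }i=1,2,3\}$ satisfies
$$
\V([o,\Delta])=\frac{h(H-h)^2}{6\beta_1\beta_2\beta_3D}\leq\frac{2H^3}{81\,\beta_1\beta_2\beta_3D},
$$
with equality for $h=H/3$.
\end{lemma}

\begin{proof}
In the coordinates $\xi_i=\beta_i(h_i-\ell_i)$, we have $\Delta=\{\xi_i\geq0,\ \sum\xi_i=H-h\}$, and $o$ lies in the plane $\sum\xi_i=H$.
\end{proof}

\section{Measures encoding subset sums}\label{constr}

Let $a_1,\ldots,a_k$ be positive integers, $k\geq2$. We set
$$
A=\sum_ja_j,\qquad M=(k+2)^2,\qquad s=A^{-C_1},\qquad\alpha=Ms^2/2,
$$
and for $0<\theta\leq A^{-C_2}$ we set
$$
\sigma=\theta^6,\qquad\varepsilon=\theta^9 .
$$
Here $C_1<C_2$ are large absolute integers. In Sections~\ref{constr} and \ref{analysis}, the symbols $O(\cdot)$, $\lesssim$, $\gtrsim$, $\asymp$ hide factors of at most $A^C$, where $C$ is absolute and may depend on $C_1$, but not on $C_2$. We choose $C_2$ last, larger than twice all these exponents.

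Let $\F$ consist of the following linear forms in $(x,y,z)\in\R^3$:
\begin{align*}
&f_1=-y,\qquad f_2=-x,\qquad r_j=x-z+\frac1M\sum_{i=0}^j(y-iz)\quad(0\leq j\leq k),\\
&c_j=\frac{r_{j-1}}{a_j}+r_j+sz,\qquad g_j=c_j+8A\,r_j+\sigma z\quad(1\leq j\leq k),\\
&g_0=f_1+f_2+\sigma z .
\end{align*}
Let $u_f\in\R^2$ be the $(x,y)$-part of $f$, and for $I\subset\F$ let
$$
X_I=\{w\in\R^2:\ f(w,1)\leq0\text{ for }f\in I\}.
$$
Put $\F_0=\{f_1,f_2,r_0,\ldots,r_k\}$ and $P=X_{\F_0}$. The vertices of the polygon $P$ are $(0,0)$, $(1,0)$, the points $v_j=(1-\frac{j(j+1)}{2M},j)$ with $r_{j-1}=r_j=0$, and a point $(0,y)$ with $y>k+1$.

In the plane $z=1$, use the coordinates $\xi=-r_{j-1}/a_j$ and $\eta=-r_j$ near $v_j$. The inequality $c_j\leq0$ removes from $P$ the corner $\xi+\eta<s$, of area $\alpha a_j$. The inequality $g_j\leq0$ removes the corner $\xi+(8A+1)\eta<s+\sigma$. Both lie in $D_j=\{\xi,\eta\geq0,\ \xi+\eta\leq2s\}$. If $C_1$ is large, then the following holds in the plane $z=1$.

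\begin{enumerate}
\item[(P1)] Every $f\in\F$ is at most $-\frac18$ on the disc $B$ of radius $\frac18$ about $w_0=(\frac14,\frac14)$.
\item[(P2)] We have $|\det(u_f,u_{f'})|\gtrsim1$ for distinct $f,f'\in\F$.
\item[(P3)] On $D_j$ we have $-f\gtrsim1$ for $f\in\F\setminus\{r_{j-1},r_j,c_j,g_j\}$. At $(0,0)$ the same holds for $f\in\F\setminus\{f_1,f_2,g_0\}$.
\item[(P4)] If $\F_0\subset I$, then $|X_I|=|P|-\alpha\big(\omega+\sum_{j:\,c_j\in I}a_j\big)+O(\sigma)$ with $0\leq\omega\leq\frac18$.
\item[(P5)] If some $r_j$ is not in $I$, then $|X_I|\geq|P|+\alpha$.
\end{enumerate}

Indeed, (P1) and (P3) follow from $r_j-r_{j-1}=(y-j)/M$. The vectors $u_f$ have pairwise different slopes and denominators at most $AM$, which gives (P2). In (P4), the number $\omega$ is the sum of $a_j/(8A+1)$ over those $j\geq1$ with $g_j\in I$ and $c_j\notin I$. For (P5), take the point with $r_j=0$ and $y=j+\frac12$. All other forms are at most $2s-1/(2AM)$ there. So $X_I$ contains a disc about this point of radius $A^{-C}$, with $C$ independent of $C_1$, and half of the disc lies outside $P$. Since $X_I$ also contains $X_\F$, of area $|P|-\alpha A+O(\sigma)$, (P5) holds for large $C_1$.

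For real $t\in[0,A]$ and $\lambda\in[\frac14,2]^k$, we define a measure with $3k+6$ atoms,
$$
\mu_{t,\lambda}=\sum_{f\in\F\cup\{z,-z\}}\gamma(f)\,\delta_f,
$$
by
\begin{gather*}
\gamma(z)=\frac{|P|-\alpha t}3,\qquad\gamma(f_1)=\frac\varepsilon6,\qquad\gamma(-z)=(1-\theta)\frac{2\varepsilon^3}{81M^2},\\
\gamma(g_0)=(1-\theta)\frac{2\sigma^2}{81},\qquad\gamma(g_j)=\lambda_j\,\frac{a_jM}{8A}\cdot\frac{2\sigma^2}{81}\quad(1\leq j\leq k),
\end{gather*}
and $\gamma(f)=\sigma^2$ for the remaining $f\in\F$.

\begin{prop}
\label{main}
For suitable absolute constants $C_1,C_2$, the following holds.
\begin{enumerate}
\item[(i)] If $\mu_{t,\lambda}$ is realizable, then there is $J\subset\{1,\ldots,k\}$ such that $|t-\sum_{j\in J}a_j|\leq\frac14$ and $\lambda_j\leq1+\sqrt\theta$ for all $j\in J$.
\item[(ii)] If there is $J\subset\{1,\ldots,k\}$ such that $t=\sum_{j\in J}a_j$ and $\lambda_j\leq1-\theta$ for all $j\in J$, then $\mu_{t,\lambda}$ is realizable.
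\end{enumerate}
\end{prop}

\section{Proof of Proposition~\ref{main}}\label{analysis}

We consider polytopes
\begin{equation}
\label{K}
K=\{f\leq h(f)\text{ for }f\in\F\cup\{z,-z\}\},\qquad h(f)\geq0,
\end{equation}
and write $p=h(z)$, $F(f)=K\cap\{f=h(f)\}$ and $\V_K(f)=\V([o,F(f)])$. We apply Lemma~\ref{cut} to the definitions of $g_0$ and $g_j$, and to the identity $-z=f_1/M+f_2+r_0$. The determinants are $1$, $1/(a_jM)$ and $1$, respectively. With
\begin{align*}
H(g_0)&=h(f_1)+h(f_2)+\sigma p,\\
H(g_j)&=h(c_j)+8A\,h(r_j)+\sigma p,\\
H(-z)&=h(f_1)/M+h(f_2)+h(r_0),
\end{align*}
we obtain
\begin{align}
\label{b0}
\V_K(g_0)&\leq\frac{\gamma(g_0)}{1-\theta}\Big(\frac{H(g_0)}\sigma\Big)^3,\\
\label{bj}
\V_K(g_j)&\leq\frac{\gamma(g_j)}{\lambda_j}\Big(\frac{H(g_j)}\sigma\Big)^3\qquad(1\leq j\leq k),\\
\label{bz}
\V_K(-z)&\leq\frac{\gamma(-z)}{1-\theta}\Big(\frac{M\,H(-z)}\varepsilon\Big)^3 .
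\end{align}
In each case equality holds if $h(f)=H(f)/3$ and the triangle $\Delta$ of Lemma~\ref{cut} lies in $K$.

\begin{proof}[Proof of Proposition~\ref{main} (i)]
Let $\V_K=\mu_{t,\lambda}$ with $o$ interior to $K$. Then $K$ has the form \eqref{K}. Let $T$ and $T_0$ be its sections at $z=p$ and $z=0$, viewed in $\R^2$.

\smallskip\noindent{\em Step 1: $p\asymp1$ and ${\rm diam}\,T\lesssim1$.}
We have $p|T|/3=\gamma(z)\asymp1$ and $\V(K)=\gamma(z)+O(\varepsilon)$. The Brunn-Minkowski inequality gives $\V(K)\geq p(|T|+|T_0|)/3$, and hence $|T_0|\lesssim\varepsilon|T|$.

Let $\rho$ be the radius of a largest disc in $T$. As $T$ has no parallel edges, this disc is inscribed in a triangle bounded by three edge lines of $T$. So ${\rm diam}\,T\lesssim\rho$ by (P2). Since $f(w,0)=f(w,p)+O(p)$, the concentric disc of radius $\rho-O(p)$, if this is positive, lies in $T_0$. Now $|T_0|\lesssim\varepsilon\rho^2$ forces $\rho\lesssim p$. As $pB\subset T$, we get $|T|\asymp p^2$, and the claim follows.

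\smallskip\noindent{\em Step 2: the top facet.}
Let $I$ be the set of those $f\in\F$ which define an edge of $T$ of length at least $\theta$. At the midpoint of such an edge, every other inequality from $\F$ has slack $\gtrsim\theta$ by (P2). So $F(f)$ contains a half-disc of radius $\gtrsim\theta$, and $h(f)\lesssim\gamma(f)/\theta^2$. Thus
\begin{equation}
\label{hsmall}
h(f_1)\lesssim\theta^7\ \text{ if }f_1\in I,\qquad h(f)\lesssim\theta^{10}\ \text{ for }f\in I\setminus\{f_1\}.
\end{equation}
The set $T'=\{w:f(w,p)\leq h(f)\text{ for }f\in I\}$ contains both $T$ and $pX_I$. We claim that it is contained in the image of either set under a dilation with center $pw_0$ and ratio $1+O(\theta)$.

For $pX_I$ this follows from (P1) and \eqref{hsmall}. For $T$, let $w\in\partial T$ and $w+\delta(w-pw_0)\in T'$ with $0<\delta\leq1$. Then $T'$ contains the open disc of radius $\delta p/16$ about $w$. The part of $\partial T$ in this disc has length at least $\delta p/16$, and it meets only edges shorter than $\theta$. Hence $\delta\lesssim\theta$, as claimed. In particular, $X_I$ is bounded and
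\begin{equation}
\label{volume}
p^3|X_I|=|P|-\alpha t+O(\theta).
\end{equation}

\smallskip\noindent{\em Step 3: $f_1,f_2\in I$.}
We have $\langle u_f,(-1,1)\rangle\leq0$ for all $f\in\F\setminus\{f_2\}$. As $X_I$ is bounded, $f_2\in I$.

Suppose that $f_1\notin I$. By (P1) and \eqref{hsmall}, there is $\tau=O(\theta^{10})$ such that $K+\tau(w_0,1)$ lies in $\{f\leq0\text{ for }f\in I\}$, which is the cone over $X_I\times\{1\}$. Then $\gamma(-z)\leq\V(K\cap\{z\leq0\})\lesssim\theta^{30}$. This contradicts $\gamma(-z)\asymp\theta^{27}$.

\smallskip\noindent{\em Step 4: $p\geq1-O(\theta)$.}
By Step 3 and \eqref{hsmall}, we have $H(g_0)/\sigma=p+O(\theta)$, so the claim follows from \eqref{b0}. In turn, \eqref{volume} and (P5) show that $\F_0\subset I$.

\smallskip\noindent{\em Step 5: $p\leq1+O(\theta)$.}
On the triangle
$$
\{y=-h(f_1),\quad\sigma z+h(f_1)\leq x\leq z\leq p\}
$$
we have $z>0$, $f_2,g_0,r_0\leq0$, and $r_j\leq-z/M$ for $j\geq1$. Hence also $c_j,g_j\leq0$, and the triangle lies in $F(f_1)$. Its area is $p^2/2-O(\theta)$, so $h(f_1)\leq(1+O(\theta))\varepsilon/p^2$. Since $f_2,r_0\in I$, we get $M\,H(-z)/\varepsilon\leq p^{-2}+O(\theta)$. The claim follows from \eqref{bz}.

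\smallskip
Now \eqref{volume} reads $|X_I|=|P|-\alpha t+O(\theta)$. By (P4), the set $J=\{j:c_j\in I\}$ satisfies $|t-\sum_{j\in J}a_j|\leq\frac18+O(\theta)$. For $j\in J$ we have $H(g_j)/\sigma=1+O(\theta)$, and \eqref{bj} gives $\lambda_j\leq1+O(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main} (ii)]
Let
$$
I=\F_0\cup\{c_j:j\in J\},\qquad\mathcal G=\{-z,g_0\}\cup\{g_j:j\in J\}.
$$
Then $|X_I|=|P|-\alpha t$, and each $f\in I$ defines an edge of $X_I$ of length $\gtrsim1$. We describe the polytope \eqref{K} by one parameter for each atom.
\begin{enumerate}
\item[(a)] Let $p\in[1-\theta^3,1+\theta^3]$ and $h(f_1)/\varepsilon\in[1-\theta^2,1+\theta^2]$, and let $h(f)\in[0,\theta^{11}]$ for $f\in I\setminus\{f_1\}$.
\item[(b)] For $f\in\mathcal G$, let $h(f)=(1-\rho_f)H(f)$ with $\rho_f\in[0,\frac23]$.
\item[(c)] For $j\notin J$, let $W_j$ be the point with $z=p$, $r_{j-1}=h(r_{j-1})$, $r_j=h(r_j)$. Let $h(c_j)=c_j(W_j)-d_j$ and $h(g_j)=g_j(W_j)-d'_j$ with $d_j\in[0,\theta^5]$ and $d_j'\in[0,2\theta^5]$.
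\end{enumerate}
All $h(f)$ are non-negative. Hence $K$ has interior points by (P1), and the numbers $\V_K(f)$ depend continuously on the parameters. We show that $\V_K(f)\leq\gamma(f)$ when the parameter of $f$ is at its lower end, and $\V_K(f)\geq\gamma(f)$ when it is at its upper end. The Poincar\'e-Miranda theorem then yields $\V_K=\mu_{t,\lambda}$. Since all masses are positive, all $h(f)$ are positive, and $o$ is interior to $K$.

\smallskip
(a) Consider the polytope defined by $z\leq p$ and the inequalities from $I$. Its facet areas differ by $O(\varepsilon)$ from those of the pyramid $[o,pX_I\times\{p\}]$. The other inequalities remove only points within distance $O(\theta^5)$ of the lateral edges of this pyramid. Therefore
$$
\V_K(z)=\frac{p^3|X_I|}3+O(\theta^5),\qquad\V_K(f_1)=\frac{h(f_1)}6\,(1+O(\theta^3)),
$$
and $\V_K(f)\asymp h(f)$ for $f\in I\setminus\{f_1\}$. These give the required inequalities.

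\smallskip
(b) If $\rho_f=0$, then $\V_K(f)=0$. Let $\rho_f=\frac23$. The expressions in parentheses in \eqref{b0}, in \eqref{bj} for $j\in J$, and in \eqref{bz} are $1+O(\theta^2)$. As $\lambda_j\leq1-\theta$ for $j\in J$, the right hand sides exceed $\gamma(f)$. It remains to check that $\Delta\subset K$.

For $f=g_j$ with $j\in J$, we have $z\geq\frac14$ and $c_j,r_j=O(\sigma)$ on $\Delta$. So $\Delta$ is within $O(\sigma)$ of the ray through a vertex of $X_I\times\{1\}$ which lies in $D_j$, and at which $r_{j-1}=-a_js$. By (P3), all forms of $\F$ other than $c_j,r_j,g_j$ are negative on $\Delta$. The case $f=g_0$ is the same, with the vertex $(0,0)$.

For $f=-z$, we have $-z\asymp\varepsilon$ and $f_2,r_0\leq\theta^{11}$ on $\Delta$. For $j\geq1$,
$$
r_j=(j+1)r_0+jf_2+\Big(j-\frac{j(j+1)}{2M}\Big)z,
$$
and the coefficient of $z$ is at least $\frac12$. Hence $r_j,c_j,g_j<0$ on $\Delta$. Finally $g_0\leq2\varepsilon<h(g_0)$ on $\Delta$.

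\smallskip
(c) Put $\xi=(h(r_{j-1})-r_{j-1})/a_j$, $\eta=h(r_j)-r_j$ and $\zeta=p-z$. The points of $K$ satisfy
$$
\xi,\eta,\zeta\geq0,\qquad\xi+\eta+s\zeta\geq d_j,\qquad\xi+(8A+1)\eta+(s+\sigma)\zeta\geq d_j' .
$$
By (P3), these inequalities describe $K$ within distance $O(\theta^5)$ of $W_j$. If $d_j=0$, then $\V_K(c_j)=0$, and if $d'_j=0$, then $\V_K(g_j)=0$. If $d_j=\theta^5$, then $F(c_j)$ contains all points of its plane with $\xi,\zeta\geq0$ and $\eta\geq\theta^5/2$. If $d'_j=2\theta^5$, then $F(g_j)$ contains all points of its plane with $\eta,\zeta\geq0$ and $\xi\geq\theta^5$. Since $h(c_j),h(g_j)\geq s/2$, the cone volume is $\gtrsim\theta^{10}$ in either case, whereas the prescribed masses are $O(\theta^{12})$.
\end{proof}

\section{Proofs of Theorem~\ref{hard} and Theorem~\ref{universal}}\label{deduce}

The operation in Corollary~\ref{lift} is linear and injective, and it preserves rationality. So we may assume that $n=3$.

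\begin{proof}[Proof of Theorem~\ref{hard}]
Given an instance $a_1,\ldots,a_k,t$ of {\sc Subset Sum}, take $\theta=A^{-C_2}$ and $\lambda_j=\frac12$ for all $j$. The directions and masses of $\mu_{t,\lambda}$ are rational and computable in time polynomial in $k$ and $\log A$. By Proposition~\ref{main}, the measure is realizable if and only if $t$ is a subset sum.
\end{proof}

For $a_j=2^{j-1}$, this measure is realizable for all integers $t\in[0,2^k-1]$ and for none of the half-integers in between. Thus, as the mass of a single one of $3k+6$ atoms varies, the set of realizable values has at least $2^k$ components.

\begin{proof}[Proof of Theorem~\ref{universal}]
Choose $\rho\in(0,\frac14]$ such that $\Omega$ contains all points of $[0,1]^m$ within distance $3\rho$ of $Z$ in the maximum norm. Choose $\tau^1,\ldots,\tau^r\in Z$ such that every point of $Z$ is within distance $\rho$ of one of them. We use $k=2mr$ indices, divided into blocks $J_1,\ldots,J_r$ of size $2m$. To the indices in $J_i$ we assign the $2m$ affine functions
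$$
\lambda_j(\tau)=1-\rho\pm\tfrac12(\tau_l-\tau_l^i),\qquad l=1,\ldots,m .
$$
They take values in $[\frac14,2]$ on $[0,1]^m$.

Select one leading index in each block. Let the $a_j$ of all other indices be distinct powers of $2$, and let $t$ be their total plus one. Define the leading $a_j$ by $\sum_{j\in J_i}a_j=t$. A subset with sum $t$ contains exactly one leading index. By uniqueness of binary expansions, it is therefore one of the blocks.

Let $\sqrt\theta\leq\rho/2$, and consider the injective affine family $\mu_{t,\lambda(\tau)}$. If $\tau\in Z$, then $\lambda_j(\tau)\leq1-\rho/2$ on some block, so the measure is realizable. If the measure is realizable, then $\lambda_j(\tau)\leq1+\rho/2$ on some block $J_i$. Hence $\|\tau-\tau^i\|_\infty\leq3\rho$ and $\tau\in\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{elementary}}\label{secel}

We show that elementary conditions have boundaries of polynomial degree, while realizability has boundaries of exponential degree already in the plane.

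\begin{lemma}
\label{QE}
For every elementary condition there is a constant $C$ with the following property. Let $\mu_{a,b}$, $a,b>0$, be measures on a fixed set of $N\geq2$ points, with masses affine in $(a,b)$. Then there is a non-zero polynomial $G(a,b)$ of degree at most $N^C$ such that the truth value of the condition for $\mu_{a,b}$ is locally constant off $\{G=0\}$.
\end{lemma}

\begin{proof}
Let $x$ be the tuple of all variables of the condition. Each integral is a sum of $N^{O(1)}$ terms. The pieces of these terms are described by $N^{O(1)}$ polynomials in $x$ of bounded degree. As the number of variables is fixed, these polynomials realize only $N^{O(1)}$ sign patterns. On each pattern, every integral is a quotient of polynomials in $(x,a,b)$ of degree $N^{O(1)}$.

So the condition becomes a first-order formula over $\R$ with a fixed number of variables and with $N^{O(1)}$ polynomials of degree $N^{O(1)}$. For a fixed number of variables, quantifier elimination increases the number and the degrees of the polynomials only polynomially (see \cite[Chapters 7, 11 and 14]{BPR} for both facts used). Let $G$ be the product of the non-zero polynomials in the resulting formula.
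\end{proof}

Fix $k\geq1$. For $\kappa,a,b>0$, define $\mu^\kappa_{a,b}$ on $S^1$ by
$$
2\mu^\kappa_{a,b}=a\,\delta_{(0,1)}+\frac{\kappa^2b}4\,\delta_{(0,-1)}+\kappa k\,\delta_{(-1,0)}+\kappa\sum_{j=1}^k\delta_{(1,\,-1+\kappa(j-1))}.
$$
The support numbers of a polygon with given cone volumes obey a recursion (cf.~\cite{BCH}). In our case it will be
\begin{equation}
\label{rec}
y_j=y_{j-1}+1/h_j,\qquad h_{j+1}=h_j+y_j .
\end{equation}
Let $R(h)$ be the rational function $y_k$ obtained from $y_0=0$ and $h_1=h$. As $h\to\infty$, we have $h_j\sim h$ and $R(h)\sim k/h$. So $R'<0$ on $[h^0,\infty)$ for some $h^0>0$.

\begin{lemma}
\label{degree}
The function $R$ has $2^k-1$ poles in $\mathbb C$, counted with multiplicity.
\end{lemma}

\begin{proof}
We show by induction that $y_j$ and $h_{j+1}$ have the same $2^j-1$ poles, and that $h_{j+1}/y_j$ tends to a positive integer at each of them. At a pole of $y_{j-1}$ we have $1/h_j\to0$, so the pole persists and the integer increases by one. Since $h_j\sim h$, the function $h_j$ has $2^{j-1}$ zeros. These are the new poles of $y_j$ and $h_{j+1}$, and there the integer is $1$.
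\end{proof}

\begin{lemma}
\label{plane}
Let $h_*=\sqrt b-k/\sqrt a>h^0$. If $\sqrt a<R(h_*)$, then $\mu^\kappa_{a,b}$ is realizable for all small $\kappa$. If $\sqrt a>R(h_*)$, then it is not weakly realizable for all small $\kappa$.
\end{lemma}

\begin{proof}
Consider a polygon with the given normals and with $o$ in its interior. Let its top and bottom edges lie at $y=p$ and $y=-q$ and have lengths $W_+$ and $W_-$. Write its $j$th right edge as
$$
x=y+\kappa(h_j-(j-1)y),\qquad y_{j-1}\leq y\leq y_j,
$$
where $y_0=-q$ and $y_k=p$. Twice the cone volume of this edge is $\kappa h_j(y_j-y_{j-1})$. So the right edges meet properly and have the prescribed masses if and only if \eqref{rec} holds. The left edge has to lie at $x=-\kappa k/(p+q)$. With $q=\kappa\bar q$, the two remaining conditions are
\begin{equation}
\label{close}
p^2+\kappa p\Big(h_k-(k-1)p+\frac k{p+q}\Big)=a,\qquad4\bar q\Big(h_1+\frac k{p+q}-\bar q\Big)=b .
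\end{equation}
Conversely, a solution with $p,\bar q,h_1,\ldots,h_k>0$ defines such a polygon.

If $\sqrt a<R(h_*)$, choose $h_1>h_*$ with $R(h_1)=\sqrt a$. For $\kappa=0$, the first equation in \eqref{close} then holds, and the second has a simple positive root $\bar q$. As $R'(h_1)\neq0$, the implicit function theorem gives solutions $(h_1,\bar q)$ for small $\kappa>0$.

Now suppose that $\mu^\kappa_{a,b}=\V_K$ with $o\in K$ along a sequence $\kappa\to0$. Define $p,q,W_\pm>0$ as before, and let $K$ meet the $x$-axis in $[-l,r]$. If $x=\psi(y)$ is the right boundary of $K$, then concavity gives
$$
\kappa k=\int_{-q}^p(\psi-y\psi')\,dy\geq r(p+q).
$$
Likewise $\kappa k\geq l(p+q)$. Concavity of the width yields
\begin{equation}
\label{width}
(l+r)(p+q)\geq qW_++pW_-=\frac{aq}p+\frac{\kappa^2bp}{4q}\geq\kappa\sqrt{ab}>\kappa k .
\end{equation}
Hence $l,r>0$. So $o$ is interior to $K$, and \eqref{rec} and \eqref{close} apply.

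The left hand side of \eqref{width} is at most $2\kappa k$. Thus $q/p=O(\kappa)$ and $pW_-=O(\kappa)$. Together with $W_+-W_-=(1+O(\kappa))(p+q)$ and $pW_+=a$, this gives $p\to\sqrt a$ and $q\to0$. Since $h_j=h_1+O(1)$ and $\sum_j1/h_j=p+q$, the number $h_1$ stays bounded. By \eqref{close}, $h_1+k/(p+q)\geq\sqrt b$. So a subsequence of $h_1$ tends to some $h\geq h_*$, and $\sqrt a=R(h)\leq R(h_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elementary}]
Suppose that there is such a condition. Lift the measures $\mu^\kappa_{a,b}$ to $S^{n-1}$ by Corollary~\ref{lift}. Lemma~\ref{QE} provides polynomials $G_\kappa$ of degree at most $D=(k+2n)^C$, where we take $C$ to be an integer. We normalize their coefficient vectors and pass to a limit $G\neq0$ along a sequence $\kappa\to0$.

By Lemma~\ref{plane}, every small disc about a point of the curve $\sqrt a=R(h_*)$, $h_*>h^0$, contains a zero of $G_\kappa$ for all small $\kappa$. Hence $G$ vanishes on this curve. Therefore the non-zero polynomial
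$$
\widetilde G(p,h)=p^{2D}\,G\big(p^2,(h+k/p)^2\big)
$$
satisfies $\widetilde G(R(h),h)=0$ identically. Its degree in $h$ is at most $2D$. By Lemma~\ref{degree}, the equation $R(h)=p$ has at least $2^k-1$ solutions for generic $p\in\mathbb C$. Thus $2^k-1\leq2(k+2n)^C$, which is false for large $k$.
\end{proof}

\section{Proof of Theorem~\ref{weakhard}}\label{secweak}

If $o\in\partial K$, then the tangent cone of $K$ at $o$ is arbitrary, and its boundary carries no mass. We use Lemma~\ref{rigid} to fix the planes of all other facets, and then encode {\sc Subset Sum} in the choice of this cone.

For a finite set $\LL$ of linear forms on $\R^3$, let $\varphi=\max_{\ell\in\LL}\ell$ and $Q_\LL=\{\varphi\leq1\}$. The {\em cell} of $\ell$ is the convex cone $\{\ell=\varphi>0\}$. The {\em mass} of a closed convex cone $C$ in this cell is
$$
m_\ell(C)=\V(C\cap\{0<\ell=\varphi\leq1\}).
$$
We describe cones and forms by their traces on the plane $z=1$, where mass has density $\varphi^{-3}/3$. All choices made in defining forms are rational.

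\subsection*{Two operations}
Let $X^+,X^-$ be closed convex sets in this plane, on which $\varphi>0$.

Suppose that $w\in X^+\cap X^-$ lies on an edge of the cell decomposition, and that an endpoint $w'\neq w$ of this edge has degree three and is interior to $X^+\cap X^-$. To {\em pin} $w$, choose a point very close to $w'$ on each of the other two edges at $w'$, and add the form which agrees with $\varphi$ at these two points and at $w$. This truncates a vertex of $Q_\LL$, and the new cell is a thin triangle in $X^+\cap X^-$ with vertex $w$. The operation can be repeated. If $C$ has the same masses as $X^\pm$ in all cells created by pinning, then it contains these cells, and hence all pinned points.

Next suppose that $w$ is a common vertex of $X^+$ and $X^-$. Assume that, in suitable affine coordinates centered at $w$, both sets lie in the angle $\{\xi,\eta\geq0\}$ and contain the triangle $T=\{\xi,\eta\geq0,\ \xi+\eta\leq1\}$, and that $T$ is interior to the cell of a form $\ell$. To {\em freeze} $w$ by $T$, add the forms
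$$
\ell+1-\xi-2\eta\qquad\text{and}\qquad\ell+1-2\xi-\eta .
$$
Within the angle, they change the cells only in $T$. They create edges from $(\frac13,\frac13)$ to the three vertices of $T$, and we pin these vertices.

If $C$ has the same masses as $X^\pm$ in the five new cells, then $T\subset C$ by the pins. Moreover, $C$ lies in the dihedral angle $\{\xi,\eta\geq0\}$. Otherwise $C$ would contain an open set outside $T$ and close to $(\frac12,0)$ or $(0,\frac12)$, and its mass in one of the first two cells would be too large.

\subsection*{Two models}
A {\em model} consists of a trihedral cone $\Gamma$ with a distinguished edge, and of a set of forms whose cells meet the interior of $\Gamma$. One of the forms, called {\em central}, is required to be positive on $\Gamma\setminus\{o\}$, and to be strictly larger than the others at the non-zero points of the face opposite to the distinguished edge.

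The first model is the {\em switch}. Let
\begin{gather*}
w_1=(-4,-11),\quad w_2=(-3,-5),\quad w_3=(-2,0),\quad w_4=(2,0),\\
w_5=(2,-1),\quad w_6=(\tfrac32,-11),\quad w_7=(1,-21),\quad w_8=(0,-31).
\end{gather*}
Let $X^\pm$ be the convex set bounded by the ray from $w_2$ through $w_1$, the path $w_2,w_3,(\pm1,4),w_4,w_5,w_7$, and the ray from $w_7$ through $w_8$. The lines of the two rays meet at $(11,79)$. Let $\Gamma$ be generated by $(11,79,1)$, which spans the distinguished edge, and by $(-1,-6,0)$ and $(-1,-10,0)$. We start with the forms
$$
100-x\ \text{ (central)},\qquad100+x,\qquad100+y,\qquad98+2y,\qquad95+3y .
$$
Then we freeze $w_2$ by $[w_1,w_2,w_3]$, freeze $w_5$ by $[w_4,w_5,w_6]$, and pin $w_8$ from the vertex $(0,0)$.

The sets $X^\pm$ agree in $\{y\leq0\}$ and are mirror images in $\{y\geq0\}$. So their masses differ only in the cells of $100\pm x$. In the central cell, $X^-$ has the larger mass. In the cell of $100+x$, the set $X^+$ exceeds $X^-$ by a triangle of area $\frac85-\frac87<\frac12$. The triangle $[w_6,w_7,w_8]$ lies in the same cell and has area $\frac52$, and $100\leq\varphi\leq102$ on both triangles. Hence, moving $w_7$ towards $[w_6,w_8]$, we obtain a convex set $\widetilde X^+\subset X^+$ whose masses agree with those of $X^-$ in all cells but the central one.

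\begin{lemma}
\label{switch}
Let $C$ be a closed convex cone with the same masses as $X^-$ in all cells created by pinning and freezing. Suppose that $C\cap\{z>0\}$ has the same masses as $X^-$ in the cells of $100+y$, $98+2y$ and $95+3y$. Then the trace of $C$ on $\{z=1,\ y\geq0\}$ is $[w_3,w_4,(\tau,4)]$ with $\tau=\pm1$.
\end{lemma}

\begin{proof}
By the freezing, this trace lies in $\{|x|\leq2\}$ and contains $[w_3,w_4]$. Its horizontal width $W(y)$ is concave on its support, and $W(0)=4$. Within this trace, the cells of $98+2y$ and $95+3y$ are the strips $2\leq y\leq3$ and $y\geq3$, where the density depends only on $y$.

The mass in the first strip gives $W(y_0)=4-y_0$ for some $y_0\in(2,3)$. By concavity, $W(y)\leq\max\{4-y,0\}$ for $y\geq y_0$. The mass in the second strip forces equality on $[3,4]$, and then on $[0,4]$ by concavity. So the trace is a triangle with apex $(\tau,4)$, $|\tau|\leq2$.

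The cell of $100+y$ is $\{|x|\leq y\leq2\}$, apart from a fixed piece lost to a pin and contained in $C$. At height $y$, the triangle is an interval of length $4-y$ centered at $\tau y/4$. The length of its overlap with $[-y,y]$ is a non-increasing function of $|\tau|$, and a strictly decreasing one for $y=\frac43$. Hence the mass in this cell determines $|\tau|$, and $|\tau|=1$.
\end{proof}

The second model is the {\em anchor}. Here $\Gamma$ is the cone over the triangle $X^\pm=\{x,y\geq0,\ x+y\leq1\}$, the distinguished edge passes through $(0,0)$, and the central form is $1$. We take the $49$ affine functions
$$
w\mapsto\|w-(1,1)\|^2-\tfrac12-\|w-c\|^2,\qquad c\in\tfrac1{100}\{1,\ldots,7\}^2 .
$$
Their cells in $[0,\frac8{100}]^2$ are the Voronoi cells of the points $c$. The inner $25$ cells are squares. We cut off the $36$ corresponding vertices of $Q_\LL$ by facets lying within distance $\rho$ of them, called {\em markers}, and we freeze $(0,0)$ by a small triangle. The facets $G$ belonging to the innermost nine squares are the {\em test facets}. Their forms $\ell_G$ do not lie in a common affine plane, because the nine points $c$ lie on no common circle or line.

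\begin{lemma}
\label{anchor}
If $\rho$ is small enough, then the following holds. Let $C$ be a convex cone, $\beta>0$ and $v\in\R^3$. Suppose that $v+C$ meets every marker, and that
$$
\ell_G(v)<1,\qquad\V([v,G\cap(v+C)])=\beta\,\V([o,G])
$$
for every test facet $G$. Then $v=o$ and $\beta=1$.
\end{lemma}

\begin{proof}
Let $\pi_G$ be the proportion of $G$ covered by $v+C$. Then $(1-\ell_G(v))\pi_G=\beta$ for all $G$. Consider a sequence of counterexamples with $\rho\to0$. We may assume that $(1,v)/(1+\|v\|)$ tends to some $(\omega,\hat v)\neq o$. The numbers $n_G=\omega-\ell_G(\hat v)\geq0$ are not all zero.

If $n_G>0$, then the rays from $v$ through points of the four markers at $G$ hit the plane of $G$ at points tending to its corners, and so $\pi_G\to1$. Hence $\beta/(1+\|v\|)$ has a positive limit. This implies that all $n_G$ are positive, and then that they are all equal. So $\hat v=o$ and $v\to o$.

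For small $\rho$ and $v$, the cone with apex $v$ over any points of the four outermost corner markers contains all test facets. Thus $\pi_G=1$ and $1-\ell_G(v)=\beta$ for all $G$. This gives $v=o$ and $\beta=1$, a contradiction.
\end{proof}

We fix such a $\rho$. Both models are now independent of any input.

\begin{proof}[Proof of Theorem~\ref{weakhard}]
By Corollary~\ref{lift}, we may assume that $n=4$. Let $a_1,\ldots,a_k,t$ be an instance of {\sc Subset Sum}. In the plane $z=1$, let $P$ be the polygon with vertices $O_j=(j,j^2)$, $0\leq j\leq k$. Choose pairwise disjoint corner triangles $\Delta_j$ of $P$ at $O_j$, such that $|\Delta_j|/a_j$ is the same for all $j\geq1$.

We map the anchor linearly onto the cone over $\Delta_0$, and a copy of the switch onto the cone over each $\Delta_j$, $j\geq1$. We do this so that the central form becomes $z$, the distinguished edge passes through $O_j$, and for $j\geq1$ the point $w_2$ falls on $[O_{j-1},O_j]$. Let $\LL$ be the set of all resulting forms. A non-central cell of the $j$th model is convex, meets $\Delta_j$, and misses the side of $\Delta_j$ opposite to $O_j$. So it meets $P$ only within $\Delta_j$. Consequently the cells of $\LL$ in $\Delta_j$ are those of the $j$th model, and the rest of $P$ belongs to the cell of $z$.

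For $J\subset\{1,\ldots,k\}$, replace $\Delta_j$ in $P$ by the image of $\widetilde X^+$ if $j\in J$, and by the image of $X^-$ if $j\in\{1,\ldots,k\}\setminus J$. Let $C_J$ be the cone over the resulting convex polygon. The masses $m_\ell(C_J)$ are positive, and they are independent of $J$ for $\ell\neq z$. The determinant of the $j$th map is proportional to $|\Delta_j|$, and hence
$$
m_z(C_J)=m_z(C_\emptyset)-\chi\sum_{j\in J}a_j
$$
with a rational $\chi>0$. Put $\gamma_z=m_z(C_\emptyset)-\chi t>0$ and $\gamma_\ell=m_\ell(C_\emptyset)$ for $\ell\neq z$. We define on $S^3$ the measure
$$
\mu=\sum_{\ell\in\LL}\gamma_\ell\,\delta_{(\ell,-1)}+\frac{\sum_\ell\gamma_\ell}{392}\,\big(272\,\delta_e+11\,\delta_{-e}\big).
$$
It has $O(k)$ atoms, and its data are rational and computable in polynomial time. For $d=3$, $a=272$ and $b=11$, the function $\Psi$ of Lemma~\ref{rigid} has its minimum at $\rho_0=2$, with $\Psi(2)=675=272+11+392$.

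Suppose that $t=\sum_{j\in J}a_j$. Then $Q=C_J\cap Q_\LL$ satisfies $\V_Q=\sum_\ell\gamma_\ell\delta_\ell$ and $h_Q(\ell)=1$ for $\ell\in\LL$. The body \eqref{frustum} with $\kappa=1$, $v=o$, $p=\frac{34}{56}$ and $q=\frac{11}{56}$ has a multiple of $\mu$ as its cone-volume measure.

Conversely, let $\mu=\V_K$ with $o\in K$. By Lemma~\ref{rigid}, $K$ has the form \eqref{frustum} with $\kappa>0$, and after a dilation $\kappa=1$. By \eqref{normalmap}, we have $\V_Q=\beta\sum_\ell\gamma_\ell\delta_\ell$ for some $\beta>0$, and $h_{Q+v}(\ell)=1$ for all $\ell\in\LL$. Thus $Q+v\subset Q_\LL$ and $\ell(v)<1$, and $Q+v$ is the union of the cones with apex $v$ over its faces in the planes $\{\ell=1\}$. It follows that
$$
Q+v=Q_\LL\cap(v+C),
$$
where $C$ is the closed convex cone generated by $Q$. Lemma~\ref{anchor} gives $v=o$ and $\beta=1$. Hence $m_\ell(C)=\gamma_\ell$ for all $\ell\in\LL$.

The frozen vertex $O_0$ and the frozen copies of $w_2$ confine $C$ to the cone over $P$. So the masses of $C$ in non-central cells may be computed within the models, and Lemma~\ref{switch} applies to each switch. Let $J$ be the set of switches with $\tau=1$. In each switch, $C$ lies in the corresponding set $X^\pm$ and contains its apex and the points $w_1,\ldots,w_6,w_8$. It also contains $O_0$. Therefore $C$ agrees with $C_J$ outside the copies of $[w_6,w_7,w_8]$, and these triangles do not overlap the cell of $z$. We conclude that $\gamma_z=m_z(C_J)$, that is, $t=\sum_{j\in J}a_j$.
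\end{proof}

\end{document}
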